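\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[a4paper,total={6.7in,8.5in}]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\rP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathds 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
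\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\fm}{\mathfrak m}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Local statistics of the non-Hermitian log-concave ensemble}

\vspace{0.6cm}
\begin{minipage}{0.8\textwidth}\footnotesize
Abstract: We study the complex eigenvalues of a square matrix with i.i.d.\ isotropic log-concave columns, such as points sampled uniformly from a convex body. The circular law is known for this ensemble. We prove that its linear eigenvalue statistics, on every scale, have asymptotically the same law as those of a matrix with i.i.d.\ entries whose fourth moment is determined by the thin-shell variance of the columns. No symmetry is assumed, and under one scalar condition the columns may have different laws. Combined with the results for i.i.d.\ entries, this yields Ginibre statistics in the bulk, on the real axis and at the edge, as well as a central limit theorem around the circular law.
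\end{minipage}
\end{center}

\section{Introduction and main results}

\subsection{Background and matrix model}
Let $q_1,\dots,q_N\in\R^N$ be independent isotropic log-concave vectors: each is centered, has identity covariance, and has a density with concave logarithm. We consider the square matrix
\[
X=(x_1,\dots,x_N):=N^{-1/2}(q_1,\dots,q_N)
\]
and its eigenvalues $\lambda_1,\dots,\lambda_N\in\C$. Their empirical distribution converges to the uniform law on the unit disc $\mathbb D$. Adamczak proved this for unconditional columns in \cite{Ada11} and for general ones in \cite{Ada13}; see also \cite{AC}. Neighbouring eigenvalues are therefore about $N^{-1/2}$ apart. The universality problem asks whether, on this scale, they behave like the eigenvalues of the real Ginibre matrix, whose entries are i.i.d.\ Gaussian and whose local limits are computed in \cite{BS}.

For independent entries the answer is known. After the local circular law \cite{BYY}, Tao and Vu \cite{TV15} obtained universality under the matching of four moments. The matching condition was removed at the edge by Cipolloni, Erd\H{o}s and Schr\"oder \cite{CES1}. In the bulk it was removed by Maltsev and Osman \cite{MO} for complex matrices, and by Osman \cite{Osm} and Dubova and Yang \cite{DY} for real ones. For dependent entries, Alt and Kr\"uger \cite{AK} proved a local law under decay of correlations, which a general log-concave vector does not have.

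The Hermitian matrix $XX^*$, with $X$ rectangular, is better understood. Bao and Xu \cite{BX} observed that the isoperimetric bounds \cite{Chen,KL22} toward the KLS conjecture can replace independence within a column. They proved rigidity and, for unconditional columns, the Tracy--Widom law. Anisotropic local laws followed in \cite{FMPW,MM}, and Chen and Lyu \cite{CL} removed the unconditional assumption. To our knowledge, the literature contains no result on the local statistics, or on the fluctuations, of the eigenvalues of $X$ itself. The present paper settles both questions for i.i.d.\ columns.

\subsection{Main results}
Two scalar parameters of the ensemble will matter:
\[
\sigma:=\Var(\Tr XX^{\mathsf T})=\frac1{N^2}\sum_j\Var|q_j|^2,\qquad
\beta:=\Cov(\Tr X,\Tr XX^{\mathsf T})=\frac1{N^{3/2}}\sum_j\E\,\la q_j,e_j\ra|q_j|^2 .
\]
By the thin-shell theorem \cite{KL25}, $\sigma$ is bounded by an absolute constant.

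\begin{assumption}\label{ass}
(i) (On $X$) The vectors $q_j$ are independent, isotropic and log-concave.

(ii) (On $\beta$) For a fixed $c_0>0$ and all large $N$, we have $|\beta|\le N^{-c_0}$.
\end{assumption}

Condition (ii) is automatic for identically distributed columns, since then $|\beta|\le\sqrt{\sigma/N}$ by Cauchy--Schwarz. It is also automatic if every column is centrally symmetric, since then $\beta=0$.

Write $L_f(X):=\sum_if(\lambda_i)$. Our first result says that these statistics feel the laws of the columns only through $\sigma$.

\begin{thm}[Thin-shell comparison]\label{thm.main}
Let Assumption \ref{ass} hold. There are a constant $c=c(c_0)>0$ and a symmetric random variable $\xi\equiv\xi_N$, bounded by an absolute constant, with
\[
\E\xi^2=1,\qquad\E\xi^4=1+\sigma+O(N^{-c}),
\]
such that the matrix $\tilde X$ with i.i.d.\ entries distributed as $N^{-1/2}\xi$ has the following property. Fix $k$. Let $f_1,\dots,f_k\in C_c^2(\{|z|<2\})$ be real with $\|\Delta f_i\|_{L^1}\le1$. Let $g:\R^k\to\R$ be smooth, with all derivatives of orders $0,\dots,11$ bounded by $1$. Then, uniformly in such functions,
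\[
\big|\E g\big(L_{f_1}(X),\dots,L_{f_k}(X)\big)-\E g\big(L_{f_1}(\tilde X),\dots,L_{f_k}(\tilde X)\big)\big|\le CN^{-c}.
\]
\end{thm}

The norm $\|\Delta f\|_{L^1}$ is invariant under dilations, so all scales are covered at once. On the scale of the spacing we obtain universality.

\begin{thm}[Local universality]\label{thm.local}
Let Assumption \ref{ass} hold and fix $z_0\in\C$ with $|z_0|\le1$. The point process $\sum_i\delta_{\sqrt N(\lambda_i-z_0)}$ converges in distribution, for the vague topology, to the same limit as for the real Ginibre matrix. In particular, if $|z_0|<1$ and $z_0\notin\R$, the limit is the determinantal process with kernel $\pi^{-1}\exp(\zeta\bar\zeta'-|\zeta|^2/2-|\zeta'|^2/2)$.
\end{thm}

On the global scale $\sigma$ survives in the limit, so it cannot be omitted from Theorem \ref{thm.main}. Put $f_s(z):=(f(z)+f(\bar z))/2$, and let $\hat f_s(l)$ be the Fourier coefficients of $f_s$ on the unit circle. Set
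\[
v(f,\sigma):=\frac1{2\pi}\int_{\mathbb D}|\nabla f_s|^2+\sum_{l\in\mathbb Z}|l||\hat f_s(l)|^2+(\sigma-2)\Big(\frac1\pi\int_{\mathbb D}f-\hat f_s(0)\Big)^2 .
\]

\begin{corollary}\label{cor.clt}
Let Assumption \ref{ass} hold and let $\sigma\to\sigma_\infty$. For real $f\in C_c^\infty(\{|z|<2\})$ there are deterministic numbers $b_N$ such that $L_f(X)-b_N$ converges in law to a centered Gaussian variable of variance $v(f,\sigma_\infty)$.
\end{corollary}

\begin{remark}
Log-concavity enters only through Proposition \ref{prop.lc}. Theorem \ref{thm.local} and Corollary \ref{cor.clt} combine Theorem \ref{thm.main} with the results for i.i.d.\ entries quoted in Theorem \ref{thm.iid}; see Remark \ref{rem.unif} for the form in which these are used. We prove convergence in distribution, and do not claim convergence of the correlation functions.
\end{remark}

\subsection{Proof strategy}
We take from \cite{BX} the following idea: exchange one column at a time in a Green function comparison, and control the dependence inside the column by isoperimetry and the thin-shell bound. Here there is no Dyson Brownian motion to shorten the comparison. All $N$ columns must be exchanged completely, with an average error $o(1/N)$ per column.

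Iterating the Poincar\'e inequality gives an exact integration by parts formula for a column, with cumulants up to order six and a Stein kernel as remainder. Such kernels were constructed in \cite{CFP,Fat}. Suppose that the singular vectors of $X-z$ look Haar distributed when tested against these tensors. Then all terms are $O(N^{-3/2})$ up to small powers of $N$, except two of order $1/N$. One is the third cumulant, which cancels in the sum over the columns. The other is the full trace of the fourth cumulant. This is the thin-shell variance, and we match it by the choice of $\xi$, in the spirit of \cite{TV15}.

It remains to justify the supposition, and we do so without a local law. We encode all the required bounds in one smooth function $\Phi(X)$ and multiply every observable by a cutoff $\chi(\Phi)$. The derivatives of $\chi(\Phi)$ are controlled by $\Phi$ itself, so the comparison also applies to $\chi(\Phi)$ alone. It transfers the bounds from the Gaussian matrix, where they follow from orthogonal invariance. This is a relative of the good configurations of \cite{TV11} and of the self-consistent comparison of \cite{KY}, from which we also take the interpolation by mixtures. Tensor networks were used for dependent columns in \cite{FMPW}. Finally, the Stein kernel depends on the column being exchanged. We decouple it from the Green function by a pair of operator inequalities which hold for every $z$.

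\subsection{Notations and conventions}
We fix small constants $a\gg\delta\gg\epsilon\gg\epsilon'>0$, where $a\le c_0$ and each is smaller than its predecessor by a large absolute factor. We also fix an integer $p\ge1000/\epsilon'$. The letter $K$, used in exponents, denotes an absolute constant which does not depend on these choices. The letter $C$ may depend on them and on $k$. Both can change from line to line, and $N$ is always large.

The indices of a tensor over $\R^N$ are called slots, $\la\cdot,\cdot\ra$ is the contraction, and $\|\cdot\|_{\HS}$ is the Euclidean norm. We write $\|T\|_*$ for the largest Euclidean norm of a tensor obtained from $T$ by tracing out some disjoint pairs of slots, possibly none. One trace increases $\|\cdot\|_{\HS}$ by a factor of at most $\sqrt N$.

\subsection{Organization}
Section \ref{sec.pre} gathers the tools. Section \ref{sec.cut} constructs the cutoff and bounds the derivatives of our observables. The main results are proved in Section \ref{sec.proof}, up to two lemmas which are established in Section \ref{sec.tech}. The appendix contains the proof of the integration by parts formula.

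\section{Preliminaries}\label{sec.pre}

A vector $q$ has Poincar\'e constant at most $P$ if $\Var u(q)\le P\,\E|\nabla u(q)|^2$ for all $C^1$ functions $u$. This property passes to products. It implies exponential tails \cite{GM}: if $q$ is centered and $|\theta|=1$, then $\|\la\theta,q\ra\|_{L^r}\le Cr\sqrt P$ for all $r\ge1$.

\begin{prop}\label{prop.lc}
Let $q\in\R^N$ be isotropic and log-concave. Then
\begin{itemize}
\item[(i)] its Poincar\'e constant is at most $C(\log N)^{10}$ \cite{KL22};
\item[(ii)] $\Var|q|^2\le C_0N$ for an absolute constant $C_0$ \cite{KL25};
\item[(iii)] for each unit vector $\theta$, the density of $\la\theta,q\ra$ is at most $1$ \cite{LV}.
\end{itemize}
\end{prop}

The bound in (i) has recently been improved to a constant \cite{BKL}, but we do not need this. Next come the results for i.i.d.\ entries, which play no role in Theorem \ref{thm.main}.

\begin{thm}\label{thm.iid}
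Let $\tilde X$ have i.i.d.\ real entries $N^{-1/2}\xi$, where $\E\xi=0$, $\E\xi^2=1$ and $|\xi|\le C$.

(i) (\cite{CES1} for $|z_0|=1$; \cite{DY,Osm} for $|z_0|<1$.) All correlation functions of $\sum_i\delta_{\sqrt N(\lambda_i(\tilde X)-z_0)}$ converge vaguely to their real Ginibre limits.

(ii) (\cite{CES2}.) If $\E\xi^4\to1+\sigma_\infty$ and $f$ is as in Corollary \ref{cor.clt}, then $L_f(\tilde X)-\E L_f(\tilde X)$ is asymptotically a centered Gaussian of variance $v(f,\sigma_\infty)$.
\end{thm}

\begin{remark}\label{rem.unif}
The law of our $\xi$ depends on $N$. The hypotheses of \cite{CES1,CES2,DY} are uniform moment bounds, which allow this. In \cite{Osm}, our only source for $z_0\in(-1,1)$, the result is worded for a fixed law. It is deduced there from a theorem on Gaussian perturbations of deterministic matrices, from local laws and from the four moment theorem. All of these are uniform over uniformly bounded laws, and we quote the result in this uniform form.
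\end{remark}

We now construct the variable $\xi$ of Theorem \ref{thm.main}.

\begin{lemma}\label{lem.xi}
There is a symmetric $\xi$, bounded by an absolute constant, with $\E\xi^2=1$, $\E\xi^4=1+\sigma+O(N^{-a})$, density at most $CN^a$, and Poincar\'e constant at most $N^a$.
\end{lemma}
\begin{proof}
Let $\xi_0$ take each of the values $\pm\sqrt{1+\sigma}$ with probability $1/(2+2\sigma)$, and the value $0$ otherwise. Then $\E\xi_0^2=1$ and $\E\xi_0^4=1+\sigma$. Let $U$ be an independent uniform variable on $[-1,1]$, and put $R=1+\sqrt{1+C_0}$ and $b=C_1N^{-a}$. Let $\xi_1$ equal $\xi_0+bU$ with probability $1-b$, and $RU$ with probability $b$. Its density lies between $b/(2R)$ and $C/b$ on its support $[-R,R]$. Hence
\[
\Var u(\xi_1)\le2R\int_{-R}^Ru'^2\le4R^2b^{-1}\E u'(\xi_1)^2 .
\]
Take $C_1$ large, and rescale $\xi_1$ to unit variance.
\end{proof}

We work with three ensembles of independent columns: the given one $\mu=(\mu_j)$, the ensemble $\nu$ of $\tilde X$, and the Gaussian ensemble $\gamma$. In each of them the unscaled columns are isotropic, have Poincar\'e constant at most $N^a$, and satisfy $\sigma_j:=N^{-1}\Var|q_j|^2\le C_0+1$. The averages of the $\sigma_j$ are
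\begin{equation}\label{eq.match}
\sigma^\mu=\sigma,\qquad\sigma^\nu=\E\xi^4-1=\sigma+O(N^{-a}),\qquad\sigma^\gamma=2 .
\end{equation}
Let $\kappa_m=\kappa_m^j$ be the $m$-th cumulant tensor of such a column. With $\mathbb I_{abcd}=\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}$, put
\[
\kappa_4^\circ:=\kappa_4-\frac{\sigma_j-2}{N+2}\,\mathbb I .
\]
The following lemma is proved in the appendix.

\begin{lemma}[Integration by parts]\label{lem.stein}
For such a column $q$ there is a function $\tau(q)=\tau^j(q)$, with values in the tensors with seven slots, such that for all $u$ with bounded continuous derivatives up to order seven,
\begin{equation}\label{eq.stein}
\E\,q\cdot\nabla u=\E\Delta u+\sum_{m=3}^6\frac{\la\kappa_m,\E\nabla^mu\ra}{(m-1)!}+\E\la\tau(q),\nabla^7u\ra .
\end{equation}
Moreover $\|\kappa_3(\theta,\cdot,\cdot)\|_{\HS}\le N^{Ka}$ for unit vectors $\theta$, $\|\kappa_3\|_*\le N^{1/2+Ka}$, and
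\begin{equation}\label{eq.sizes}
N^{-2}\|\kappa_4^\circ\|_*+N^{-5/2}\|\kappa_5\|_*+N^{-3}\|\kappa_6\|_*+N^{-7/2}\big(\E\|\tau\|_*^2\big)^{1/2}\le N^{-3/2+Ka}.
\end{equation}
\end{lemma}

Finally we introduce the Hermitization. Let $s_i(z)$ be the singular values of $Y=X-z$, and set
\[
H_z=\begin{pmatrix}0&Y\\Y^*&0\end{pmatrix},\qquad G(z,\eta)=(H_z-\ii\eta)^{-1}=\big(G^{(\alpha\alpha')}\big)_{\alpha,\alpha'=1,2}.
\]
Then $G^{(12)}=(YY^*+\eta^2)^{-1}Y$ and $G^{(\alpha\alpha)}=\ii W^{(\alpha)}$, where
\[
W^{(1)}=\eta(YY^*+\eta^2)^{-1},\qquad W^{(2)}=\eta(Y^*Y+\eta^2)^{-1}.
\]
Since $X$ is real, $G(z,\eta)^{\mathsf T}=G(\bar z,\eta)$. The blocks of the complex conjugate of $G(z,\eta)$ are, up to signs, those of $G(\bar z,\eta)$. Writing $\partial_{bj}=\partial/\partial X_{bj}$, we have
\begin{equation}\label{eq.dG}
\partial_{bj}G^{(\alpha\alpha')}=-G^{(\alpha1)}e_be_j^{\mathsf T}G^{(2\alpha')}-G^{(\alpha2)}e_je_b^{\mathsf T}G^{(1\alpha')} .
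\end{equation}
The spectral parameters will be taken from
\[
\cZ=N^{-4}(\mathbb Z+\ii\mathbb Z)\cap\{|z|\le3\},\qquad\eta_0=N^{-1-\delta},\qquad\eta_1=N^{-1+\epsilon},\qquad\cE=\{2^l\eta_1:l\ge0\}\cap(0,1].
\]
Define the weights
\[
V_z^{(\alpha)}:=I+\sum_{\eta\in\cE}W^{(\alpha)}(z,\eta),\qquad V_z:=\operatorname{diag}\big(V_z^{(1)},V_z^{(2)}\big).
\]
The matrix $V_z$ is a function of $H_z$, its two blocks have the same trace, and $\|V_z\|\le3/\eta_1$. By considering the cases $s\le\eta_1$, $\eta_1\le s\le1$ and $s\ge1$, one checks that $1+\sum_{\eta\in\cE}\eta/(s^2+\eta^2)\ge\frac14(s^2+\eta_1^2)^{-1/2}$. Consequently
\begin{equation}\label{eq.factor}
G(z,\eta)=V_z^{1/2}UV_z^{1/2},\qquad\|U\|\le4\ \text{ if }\eta\in\cE,\qquad\|U\|\le4N^{\delta+\epsilon}\ \text{ if }\eta=\eta_0 .
\end{equation}

\section{Tensor bounds for the Green function}\label{sec.cut}

\subsection{Networks and the cutoff}
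From now on tensors are real and have at most seven slots, and each slot has type $1$ (a row index of $X$) or type $2$ (a column index).

A \emph{network} is a finite family of tensors, its vertices, whose slots are joined in pairs by \emph{links}. A link between slots of types $\alpha$ and $\alpha'$ carries a block $G^{(\alpha\alpha')}(z,\eta)$ with $z\in\cZ$ and $\eta\in\cE\cup\{\eta_0\}$. If $\alpha=\alpha'$ and the two vertices are different, it may carry $V_z^{(\alpha)}$ instead. A link from a vertex to itself is a \emph{loop}. The value of the network is the full contraction. All our networks have at most $200$ links.

\begin{defin}
A pattern $\pi$ for a tensor $T$ consists of some disjoint loops with $\eta\in\cE$, and of a weight $V^{(\alpha)}_z$, $z\in\cZ$, for each remaining slot, where $\alpha$ is the type of that slot. Let $T_\pi$ be $T$ with these loops contracted, and set
\[
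Z(T,\pi):=\Big\|\Big(\bigotimes_{\text{remaining slots}}(V_z^{(\alpha)})^{1/2}\Big)T_\pi\Big\|_{\HS}^2,\qquad[T]:=\max_\pi Z(T,\pi)^{1/2}.
\]
We write $[T]_\circ$ for the maximum over the patterns in which at least one slot remains.
\end{defin}

A tensor has at most $N^{60}$ patterns. Up to sign, $Z(T,\pi)$ is the value of a network with two copies of $T$ as vertices. It is a smooth function of $X$ with bounded derivatives.

\begin{lemma}\label{lem.net}
If no link has $\eta=\eta_0$, the value of a network with vertices $T_v$ is at most $C\prod_v[T_v]$ in modulus. Here $[T_v]$ may be replaced by $[T_v]_\circ$ for each vertex having a link which is not a loop. If links with $\eta=\eta_0$ occur and $\max_z\Tr V_z\le4N^{1+\epsilon'}$, the value is at most $N^{K\delta}\prod_v[T_v]$.
\end{lemma}
\begin{proof}
Factor each link which is not a loop as in \eqref{eq.factor}, with $U=I$ for a link $V_z^{(\alpha)}$. Move the square roots into the adjacent vertices and contract the loops. The vertex $T_v$ becomes a tensor of norm $Z(T_v,\pi)^{1/2}$ for some $\pi$, and we are left with a network without loops whose links are blocks of the matrices $U$. The contraction of two tensors over any set of slots has norm at most the product of their norms. Merging the vertices one by one proves the lemma, unless there are loops with $\eta=\eta_0$.

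For such a loop write $G(z,\eta_0)=G(z,\eta_1)+V_z^{1/2}RV_z^{1/2}$, where $R=\ii(\eta_0-\eta_1)G(z,\eta_0)G(z,\eta_1)V_z^{-1}$. All factors commute, so \eqref{eq.factor} gives
\[
\|R\|_{\HS}^2\le16N^{2\delta+2\epsilon}\eta_1^2\|G(z,\eta_1)\|_{\HS}^2\le16N^{2\delta+2\epsilon}\eta_1\Tr V_z\le N^{4\delta}.
\]
The first summand is an admissible loop. In the second we treat the relevant block of $R$ as an additional vertex.
\end{proof}

Two tensors collect the contributions of all the columns of $\mu$:
\[
\cK:=\sum_j\kappa_3^j\otimes e_j^{\otimes3},\qquad\omega:=\sum_j(\sigma_j-\sigma)e_j^{\otimes4}.
\]
Their analogues for $\nu$ and $\gamma$ vanish. Here and below, the slots of $\kappa_m$, $\kappa_4^\circ$, $\tau$ and $I$ have type $1$, and those of $e_j$ have type $2$.

Let $\fm$ be the measure on tensors which is the sum of the following: unit masses at $\cK$, at $\omega$ and at each $e_j$; unit masses at $\kappa_3^j,\kappa_4^{\circ j},\kappa_5^j,\kappa_6^j$ for each column of $\mu$ and $\nu$; and the laws of $\tau^j(q_j)$ for these columns. Its total mass is at most $12N$. With the convention $0/0=0$, define
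\begin{equation}\label{eq.Phi}
\Phi(X):=\int\sum_\pi\Big(\frac{Z(T,\pi)}{N^{\epsilon'}\|T\|_*^2}\Big)^p\,\fm(\dd T).
\end{equation}
Fix a smooth $\chi:\R\to[0,1]$ which equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. On $\{\Phi\le2\}$, for each tensor $T$ with a unit mass and each $z\in\cZ$,
\begin{equation}\label{eq.good}
[T]\le2N^{\epsilon'}\|T\|_*,\qquad\max_j(V_z^{(2)})_{jj}\le2N^{\epsilon'},\qquad\Tr V_z^{(\alpha)}\le2N^{1+\epsilon'} .
\end{equation}

Put $\mathbf d:=\sum_je_j^{\otimes4}$. We claim that on the same event
\begin{equation}\label{eq.Id}
[I]+[\mathbf d]\le CN^{1+2\epsilon'},\qquad[I]_\circ+[\mathbf d]_\circ\le CN^{1-\epsilon/2+2\epsilon'}.
\end{equation}
If all slots are in loops, the first bound follows from $0\le W^{(\alpha)}\le V^{(\alpha)}$ and \eqref{eq.good}. Otherwise at least two slots remain, with weights $V$ and $V'$, say. For $I$ we then have $Z=\sum_{b,c}V_{bc}V'_{bc}$. For $\mathbf d$ we have $Z=\sum_{j,l}V_{jl}V'_{jl}w_{jl}$, where $w_{jl}$ is a product of two entries of matrices $V^{(2)}$ or $W^{(2)}$, so $|w_{jl}|\le4N^{2\epsilon'}$. It remains to use Cauchy--Schwarz and $\|V\|_{\HS}^2\le\|V\|\Tr V\le6N^{2-\epsilon+\epsilon'}$.

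\subsection{Derivatives of the observables}
Set
\[
\ell(z):=\sum_i\log\big(s_i(z)^2+\eta_0^2\big),\qquad\cN(z):=\sum_i\frac{\eta_0^2}{s_i(z)^2+\eta_0^2}=\eta_0\Tr W^{(1)}(z,\eta_0).
\]
An \emph{observable} is a function $F=\chi(\Phi)h$, where $h$ is one of the following:
\begin{itemize}
\item $h=1$;
\item $h=\cN(z)$ with $z\in\cZ$;
\item $h=g(\tilde L_1,\dots,\tilde L_k)$, with $g$ as in Theorem \ref{thm.main} and $\tilde L_i=\sum_{z\in\cZ}c_{iz}\ell(z)$, where the $c_{iz}$ are real and $\sum_z|c_{iz}|\le1$.
\end{itemize}
The derivative $\nabla^rF$ with respect to $X$ has $r$ indices of each type.

\begin{lemma}\label{lem.der}
Let $F$ be an observable and $1\le r\le11$. Let the slots of the tensors $S_1,\dots,S_m$ be matched with the $2r$ indices of $\nabla^rF$ in any way that respects types. Then, for every real matrix $X$,
\begin{equation}\label{eq.der}
|\la S_1\otimes\dots\otimes S_m,\nabla^rF\ra|\le A\,\one(\Phi\le2)\prod_i[S_i]
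\end{equation}
with $A=N^{K\delta}$. If $h=1$, the left side is at most $N^{K\epsilon'}\one(\Phi\le2)\max_i[S_i]_\circ\prod_{l\ne i}[S_l]$.
\end{lemma}
\begin{proof}
All derivatives vanish on $\{\Phi>2\}$, so assume $\Phi\le2$. By \eqref{eq.dG}, a derivative cuts a link in two and creates two open ends. A link $V_z^{(\alpha)}$ produces $O(\log N)$ such terms. Also, $\partial_{bj}\ell=G^{(12)}_{bj}+G^{(21)}_{jb}$ is a sum of two links with open ends, and $\cN(z)$ is $-\ii\eta_0$ times the vertex $I$ with a loop. Once the open ends are attached to the $S_i$, the chain rule expresses the left side of \eqref{eq.der} through networks, and we apply Lemma \ref{lem.net}.

It remains to sum the coefficients. Those coming from $g$ and the $c_{iz}$ have a bounded sum. For $h=\cN(z)$ we use $\eta_0[I]\le CN^{2\epsilon'}$ if $h$ is differentiated, and $\cN(z)\le\eta_1\Tr V_z^{(1)}\le N^{2\epsilon}$ if it is not.

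Now consider a derivative of $\Phi$. Write $u_\pi=Z(T,\pi)/(N^{\epsilon'}\|T\|_*^2)$, and suppose that $l\le11$ of the $p$ factors in $u_\pi^p$ are differentiated. Each of these brings two vertices $T$ into the network, and so contributes $[T]^2/(N^{\epsilon'}\|T\|_*^2)=\max_\pi u_\pi$ to the bound. By H\"older's inequality,
\[
\int\sum_\pi u_\pi^{p-l}\big(\max_{\pi'}u_{\pi'}\big)^l\,\fm(\dd T)\le N^{60l/p}\,\Phi\le2N^{\epsilon'} .
\]
At most eleven derivatives of $\Phi$ occur in one term, so \eqref{eq.der} follows.

If $h=1$, no link has $\eta=\eta_0$. Moreover every term contains a differentiated $Z(T,\pi)$, and hence a link from a vertex $T$ to some $S_i$. This gives the last assertion.
\end{proof}

\subsection{The Gaussian ensemble}

\begin{lemma}\label{lem.gauss}
We have $\rP_\gamma(\Phi>1)\le2/N$.
\end{lemma}
\begin{proof}
We first show that the event $\Omega=\{\Tr W^{(1)}(z,\eta)\le2N\text{ for all }z\in\cZ,\ \eta\in\cE\}$ has probability at least $1-1/N$. Let $y_j=x_j-ze_j$ and $B_j=\eta^2+\sum_{l\ne j}y_ly_l^*$. The Schur complement formula gives
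\begin{equation}\label{eq.schur}
\eta\Tr W^{(1)}=\eta\Tr W^{(2)}=\sum_j\frac1{1+y_j^*B_j^{-1}y_j}.
\end{equation}
Condition on $B_j$, and suppose that $\Tr B_j^{-1}\ge N^\epsilon\|B_j^{-1}\|$. By Anderson's inequality and the lower tail bound for Gaussian quadratic forms,
\[
\rP\Big(y_j^*B_j^{-1}y_j\le\frac{\Tr B_j^{-1}}{2N}\Big)\le\rP\Big(x_j^*B_j^{-1}x_j\le\frac{\Tr B_j^{-1}}{2N}\Big)\le e^{-N^\epsilon/16}.
\]
Discard these events for all $j,z,\eta$. If $\Tr W^{(1)}\ge N$, then $\Tr B_j^{-1}\ge\eta^{-1}\Tr W^{(1)}\ge N^\epsilon\eta^{-2}\ge N^\epsilon\|B_j^{-1}\|$ for every $j$. In that case \eqref{eq.schur} yields $(\Tr W^{(1)})^2\le2N^2$. This proves the claim. By \eqref{eq.factor}, on $\Omega$ every link with $\eta\ne\eta_0$ has trace norm at most $CN\log N$.

Now replace $X$ by $OXO^{\mathsf T}$, with $O$ an independent Haar orthogonal matrix. This preserves the law of $X$ and the event $\Omega$, and it conjugates every link by $O$. If $T$ has $d$ slots, $Z(T,\pi)^p$ is a network with $2p$ vertices $T$ and $dp$ links. Insert the singular value decompositions of the links. On $\Omega$ we obtain a linear combination, with total weight at most $(CN\log N)^{dp}$, of terms
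\[
\la T^{\otimes2p},Ou_1\otimes\dots\otimes Ou_{2dp}\ra
\]
with unit vectors $u_l\in\C^N$. By the orthogonal Weingarten formula \cite{CS}, $\E_O\bigotimes_lOu_l$ is a linear combination of the pairing tensors, with coefficients $O(N^{-dp})$. The contraction of $T^{\otimes2p}$ with a pairing tensor is at most $\|T\|_*^{2p}$, by the merging argument of Lemma \ref{lem.net}. Therefore
\[
\E\,\one_\Omega Z(T,\pi)^p\le C(\log N)^{7p}\|T\|_*^{2p},\qquad\E\,\one_\Omega\Phi\le CN^{61}(\log N)^{7p}N^{-\epsilon'p}\le1/N .
\]
Markov's inequality completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm.main}}\label{sec.proof}

The proof rests on the following two statements. Let $\Delta_j=\sum_b\partial_{bj}^2$ be the Laplacian in the $j$-th column, and put
\[
\cD_j:=\frac{\Delta_j^2}{N^2(N+2)},\qquad\cD F:=\sum_j\cD_jF=\frac{\la I\otimes I\otimes\mathbf d,\nabla^4F\ra}{N^2(N+2)} .
\]

\begin{prop}[Green function comparison]\label{prop.gfc}
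Let $F$ be an observable and $\rho,\rho'\in\{\mu,\nu,\gamma\}$. Let $\E_\theta$ refer to independent columns with laws $\theta\rho_j+(1-\theta)\rho'_j$. Then
\[
\E_\rho F-\E_{\rho'}F=\frac{\sigma^\rho-\sigma^{\rho'}}8\int_0^1\E_\theta\,\cD F\,\dd\theta+O(N^{-a+K\delta}).
\]
\end{prop}

\begin{lemma}\label{lem.small}
For $\rho\in\{\mu,\nu\}$, uniformly in $|z|\le2$,
\[
\E_\rho\Big[\chi(\Phi)\sum_i\log\Big(1+\frac{\eta_0^2}{s_i(z)^2}\Big)\Big]\le N^{-\delta/5}.
\]
\end{lemma}

We prove the proposition in Section \ref{sec.gfc} and the lemma in Section \ref{sec.small}.

\subsection{Proofs of the main results}
By Lemma \ref{lem.der} and \eqref{eq.Id}, $|\cD F|\le N^{K\delta}$ for every observable. Since $\mu$ and $\nu$ are matched as in \eqref{eq.match}, Proposition \ref{prop.gfc} gives
\begin{equation}\label{eq.munu}
|\E_\mu F-\E_\nu F|\le N^{-a/2}.
\end{equation}
For $F=\chi(\Phi)$, the last part of Lemma \ref{lem.der} and \eqref{eq.Id} give the better bound $|\cD F|\le N^{-\epsilon/2+K\epsilon'}$. No matching is then needed, and we may compare with $\gamma$. By Lemma \ref{lem.gauss},
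\begin{equation}\label{eq.cutoff}
\E_\rho\big(1-\chi(\Phi)\big)\le N^{-\epsilon/4},\qquad\rho\in\{\mu,\nu\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Girko's formula reads
\[
L_{f_i}=\frac1{4\pi}\int\Delta f_i(z)\sum_l\log s_l(z)^2\,\dd^2z .
\]
Let $z'$ be a point of $\cZ$ nearest to $z$, and set $\tilde L_i=\frac1{4\pi}\int\Delta f_i(z)\ell(z')\,\dd^2z$. Then $\chi(\Phi)g(\tilde L_1,\dots,\tilde L_k)$ is an observable. Singular values are $1$-Lipschitz in $z$, so $|\ell(z)-\ell(z')|\le N^{-3}/\eta_0\le N^{-1}$. Lemma \ref{lem.small} now gives $\E_\rho\chi(\Phi)|L_{f_i}-\tilde L_i|\le CN^{-\delta/5}$ for $\rho\in\{\mu,\nu\}$. Together with \eqref{eq.cutoff},
\[
\big|\E_\rho g(L_{f_1},\dots,L_{f_k})-\E_\rho\chi(\Phi)g(\tilde L_1,\dots,\tilde L_k)\big|\le CN^{-\epsilon/4}.
\]
The theorem, with $c=\epsilon/4$, follows from \eqref{eq.munu}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.local} and Corollary \ref{cor.clt}]
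The Ginibre limits are determinantal or Pfaffian with locally bounded kernels \cite{BS}, so they are determined by their correlation functions. Hence Theorem \ref{thm.iid}(i) implies that the rescaled process of $\tilde X$ converges in distribution. For real $\varphi\in C_c^\infty(\C)$, the function $f(z)=\varphi(\sqrt N(z-z_0))$ satisfies $\|\Delta f\|_{L^1}=\|\Delta\varphi\|_{L^1}$. By Theorem \ref{thm.main}, applied to a constant multiple of $f$, the characteristic functions of $L_f(X)$ and $L_f(\tilde X)$ have the same limit. As $\varphi$ is arbitrary, Theorem \ref{thm.local} follows.

The corollary follows in the same way from Theorem \ref{thm.iid}(ii), with $b_N=\E L_f(\tilde X)$, because the hypothesis on $g$ is invariant under translations.
\end{proof}

\subsection{Proof of Proposition \ref{prop.gfc}}\label{sec.gfc}
Fix $j$ and freeze all the other columns at arbitrary values. Let $q$ have law $\mu_j$ or $\nu_j$, and let $w$ be an independent standard Gaussian vector. For $s\in[0,1]$, write $\E^s$ for the expectation with
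\[
x_j=N^{-1/2}\big(\sqrt s\,q+\sqrt{1-s}\,w\big).
\]
The Stein kernel $\tau(q)$ is not independent of the Green function, so \eqref{eq.good} does not apply to it. The substitute below is proved in Section \ref{sec.dec}.

\begin{lemma}[Decoupling]\label{lem.dec}
Uniformly in $s$ and in the frozen columns, $\E^s\one(\Phi\le2)[\tau(q)]\le N^{2+Ka}$.
\end{lemma}

\emph{Step 1: one column.} Let $u(X)$ have bounded continuous derivatives up to order seven, and suppose that it satisfies \eqref{eq.der} for $1\le r\le7$ with some constant $A$. Differentiate $\E^su$ in $s$, and integrate by parts in $w$ and, by \eqref{eq.stein}, in $q$. The Laplacians cancel, and we get
\[
\frac{\dd}{\dd s}\E^su=\sum_{m=3}^6\frac{s^{m/2-1}N^{-m/2}}{2(m-1)!}\E^s\la\kappa_m\otimes e_j^{\otimes m},\nabla^mu\ra+\frac{s^{5/2}N^{-7/2}}2\E^s\la\tau(q)\otimes e_j^{\otimes7},\nabla^7u\ra .
\]
Split $\kappa_4$ into $\kappa_4^\circ$ and a multiple of $\mathbb I$, and treat each $e_j$ as a separate tensor in \eqref{eq.der}. By \eqref{eq.sizes}, \eqref{eq.good} and Lemma \ref{lem.dec}, the terms with $\kappa_4^\circ$, $\kappa_5$, $\kappa_6$ and $\tau$ are $O(AN^{-3/2+Ka})$. Setting $\mathcal T_ju:=N^{-3/2}\la\kappa_3^j\otimes e_j^{\otimes3},\nabla^3u\ra$, we arrive at
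\begin{equation}\label{eq.ds}
\frac{\dd}{\dd s}\E^su=\frac{\sqrt s}4\,\E^s\mathcal T_ju+\frac{s(\sigma_j-2)}4\,\E^s\cD_ju+O(AN^{-3/2+Ka}).
\end{equation}
On $\{\Phi\le2\}$ we have $[\kappa_3]\le N^{1/2+Ka}$ and $[I]\le CN^{1+2\epsilon'}$. Thus $|\mathcal T_ju|+|\cD_ju|\le AN^{-1+Ka}$, and
\begin{equation}\label{eq.crude}
|\E^su-\E^0u|\le AN^{-1+Ka}.
\end{equation}

\emph{Step 2: restoring the law of the column.} Apply \eqref{eq.ds} to $u=F$. By Lemma \ref{lem.der}, the functions $\mathcal T_jF$ and $\cD_jF$ satisfy \eqref{eq.der} for $r\le7$ with $A=N^{-1+Ka}$. So \eqref{eq.crude} applies to them, for each of the laws $\mu_j$ and $\nu_j$. In the expectations on the right side of \eqref{eq.ds} we may therefore give the $j$-th column the law $\theta\rho_j+(1-\theta)\rho_j'$, at a cost $O(N^{-2+Ka})$.

Now integrate over $s$ and over the other columns. Write $\E_{\theta,j\to\rho}$ for $\E_\theta$ with the law of column $j$ changed to $\rho_j$. Then
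\begin{equation}\label{eq.col}
\E_{\theta,j\to\rho}F-\E_{\theta,j\to\gamma}F=\frac16\E_\theta\mathcal T_j^\rho F+\frac{\sigma_j^\rho-2}8\,\E_\theta\cD_jF+O(N^{-3/2+Ka}).
\end{equation}
This is trivially true for $\rho=\gamma$ as well.

\emph{Step 3: the sum over the columns.} We have $\frac{\dd}{\dd\theta}\E_\theta F=\sum_j(\E_{\theta,j\to\rho}F-\E_{\theta,j\to\rho'}F)$. The errors in \eqref{eq.col} sum to $O(N^{-1/2+Ka})=O(N^{-a})$. The averages $\sigma^\rho$ and $\sigma^{\rho'}$ produce the main term of the proposition. What is left comes from $\mu$ only, and consists of bounded multiples of the expectations of
\begin{equation}\label{eq.left}
N^{-3/2}\la\cK,\nabla^3F\ra\qquad\text{and}\qquad N^{-3}\la I\otimes I\otimes\omega,\nabla^4F\ra .
\end{equation}
The double traces of $\omega$ vanish, so $\|\omega\|_*\le C\sqrt N$. By Lemma \ref{lem.der}, \eqref{eq.good} and \eqref{eq.Id}, the second expression is $O(N^{-1/2+K\delta})$.

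For the first, consider a partial trace of $\cK=\sum_j\kappa_3^j\otimes e_j^{\otimes3}$. If a slot of type $2$ remains, the summands are orthogonal and each has norm at most $\|\kappa_3^j\|_*$. The total norm is then at most $N^{1+Ka}$. Otherwise, as three is odd, a slot of type $2$ is paired with one of type $1$. Each summand is then obtained from $\kappa_3^j(e_j,\cdot,\cdot)$, whose norm is at most $N^{Ka}$. If its two slots are not traced with each other, the total is again at most $N^{1+Ka}$. If they are, the total is $\sum_j\E\la q_j,e_j\ra|q_j|^2=N^{3/2}\beta$. By Assumption \ref{ass}(ii),
\[
\|\cK\|_*\le N^{1+Ka}+N^{3/2}|\beta|\le2N^{3/2-a}.
\]
So the first expression in \eqref{eq.left} is $O(N^{-a+K\delta})$. Integration over $\theta$ completes the proof. \qed

\section{Technical estimates in Section \ref{sec.proof}}\label{sec.tech}

\subsection{Proof of Lemma \ref{lem.dec}}\label{sec.dec}
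Only tensors with all slots of type $1$ occur here, and we write $W=W^{(1)}$ and $V=V^{(1)}$. For $z\in\cZ$ and $\eta\in\cE$, put $x=x_j$, $y=x-ze_j$ and $B=\eta^2+\sum_{l\ne j}y_ly_l^*$. Then $W=\eta\Gamma$ with $\Gamma=(B+yy^*)^{-1}$. Define
\[
\hat W:=\eta\big(B+\eta|z|^2e_je_j^{\mathsf T}\big)^{-1},\qquad\hat V_z:=I+\sum_{\eta\in\cE}\hat W(z,\eta),\qquad\Lambda:=1+\max_{z,\eta}\eta\,x^*B^{-1}x .
\]
Let $[T]^\wedge$ be defined like $[T]$, with $\hat W$ and $\hat V$ in place of $W$ and $V$. It depends only on the frozen columns.

\emph{Step 1: the two norms are comparable.} We have $\eta xx^*\le\Lambda B$. Also
\[
yy^*\le2xx^*+2|z|^2e_je_j^{\mathsf T},\qquad|z|^2e_je_j^{\mathsf T}\le2xx^*+2yy^* .
\]
Hence each of $B+\eta yy^*$ and $B+\eta|z|^2e_je_j^{\mathsf T}$ is at most $3\Lambda$ times the other. Since $\eta\le1$ and $y^*\Gamma y\le1$, the Sherman--Morrison formula gives
\[
\Gamma\le(B+\eta yy^*)^{-1}=\Gamma+\frac{(1-\eta)\Gamma yy^*\Gamma}{1-(1-\eta)y^*\Gamma y}\le\Gamma+\eta^{-1}\Gamma yy^*\Gamma .
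\]
Moreover $\Gamma y=G^{(12)}e_j$, so $\Gamma yy^*\Gamma\le16(V_z^{(2)})_{jj}V_z$ by \eqref{eq.factor}. On $\{\Phi\le2\}$ we conclude from \eqref{eq.good} that
\begin{equation}\label{eq.op}
W\le3\Lambda\hat W,\qquad\hat W\le3\Lambda\big(W+\Gamma yy^*\Gamma\big)\le C\Lambda N^{\epsilon'}V_z .
\end{equation}
In particular $V_z\le3\Lambda\hat V_z$ and $\hat V_z\le\Lambda N^{2\epsilon'}V_z$, which compares the weights.

For the loops, note that $W-\hat W$ has rank at most two. By \eqref{eq.op},
\[
W-\hat W=\hat V_z^{1/2}\hat R\hat V_z^{1/2}=V_z^{1/2}RV_z^{1/2},\qquad\|\hat R\|_{\HS}+\|R\|_{\HS}\le C\Lambda N^{\epsilon'} .
\]
Thus a loop of one kind equals a loop of the other kind plus two weighted slots contracted with $R$ or $\hat R$. On the event $\mathcal G=\{\Phi\le2,\ \Lambda\le N^{2a}\}$ it follows that, for all $T$,
\begin{equation}\label{eq.two}
[T]\le N^{Ka}[T]^\wedge,\qquad[T]^\wedge\le N^{Ka}[T].
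\end{equation}

\emph{Step 2: the main contribution.} Suppose that some value of $x$ belongs to $\mathcal G$; otherwise the contribution of $\mathcal G$ is zero. The law of $\tau(q)$ is a part of $\fm$. For this value of $x$, the bound $\Phi\le2$ and the second inequality in \eqref{eq.two} give
\[
\E_q\Big(\frac{[\tau(q)]^\wedge}{\|\tau(q)\|_*}\Big)^{2p}\le N^{Kap}.
\]
The left side does not depend on $x$. By the first inequality in \eqref{eq.two}, Cauchy--Schwarz and \eqref{eq.sizes},
\[
\E^s\one_{\mathcal G}[\tau(q)]\le N^{Ka}\,\E_q[\tau(q)]^\wedge\le N^{Ka}\big(\E\|\tau\|_*^2\big)^{1/2}\le N^{2+Ka}.
\]

\emph{Step 3: large values of $\Lambda$.} We may assume that $\Phi\le2$ for some value of $x$. Since $\Tr B^{-1}\le\Tr\Gamma+\eta^{-2}$, the bound \eqref{eq.good} then shows that $\eta\Tr B^{-1}\le3N^{1+\epsilon'}$ for all $z$ and $\eta$. Diagonalize $B$, and use Minkowski's inequality with the moment bounds for linear forms. This gives $\|\eta\,x^*B^{-1}x\|_{L^r}\le C_rN^{a+\epsilon'}$ for every $r$, and so $\Lambda>N^{2a}$ with probability at most $N^{-100}$. The bound $\|W\|\le\|V\|\le3N$ shows that $[\tau]\le N^6\|\tau\|_{\HS}$ always holds. By Cauchy--Schwarz, the event $\{\Lambda>N^{2a}\}$ contributes $o(1)$. \qed

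\subsection{Proof of Lemma \ref{lem.small}}\label{sec.small}
We bound the smallest singular value $s_{\min}$ through distances, as in \cite{RV}. Let $d_j$ be the distance in $\C^N$ from $y_j$ to the span of the other columns of $X-z$. Choose a unit vector $u$ orthogonal to these columns, so that $d_j\ge|u^*y_j|$. One of $\operatorname{Re}u$ and $\operatorname{Im}u$ has norm at least $1/\sqrt2$. By Proposition \ref{prop.lc}(iii) and Lemma \ref{lem.xi},
\begin{equation}\label{eq.dist}
\rP_\mu(d_j\le r)\le C\sqrt N\,r,\qquad\rP_\nu(d_j\le r)\le N^{3/2}r .
\end{equation}
For the second bound, condition on all coordinates of the column except the one with the largest coefficient. If $v$ is a unit right singular vector for $s_{\min}$, then $d_j\le s_{\min}/|v_j|$.

\emph{Step 1: the bound on $\cN$.} Let $z\in\cZ$ and $t=N^{-1-\delta/2}$, and suppose that $\Phi\le2$ and $s_{\min}<t$. By \eqref{eq.good},
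\[
|v_j|^2\le2\eta_1W^{(2)}(z,\eta_1)_{jj}\le N^{-1+2\epsilon}.
\]
Hence at least $N^{1-2\epsilon}/2$ indices satisfy $|v_j|^2\ge1/(2N)$, and for these $d_j\le\sqrt{2N}\,t$. Markov's inequality and \eqref{eq.dist} give
\[
\rP_\mu(\Phi\le2,\ s_{\min}<t)\le CN^{2\epsilon-\delta/2}.
\]
On $\{\Phi\le2\}$ we have $\cN(z)\le\sum_i\eta_1^2/(s_i^2+\eta_1^2)\le N^{2\epsilon}$. For $s\ge t$ we have $\eta_0^2/(s^2+\eta_0^2)\le2N^{-\delta}\eta_1^2/(s^2+\eta_1^2)$. Therefore
\[
\E_\mu\chi(\Phi)\cN(z)\le N^{2\epsilon}\big(2N^{-\delta}+CN^{2\epsilon-\delta/2}\big)\le N^{-\delta/4}.
\]
Since $\chi(\Phi)\cN(z)$ is an observable, \eqref{eq.munu} gives the same bound for $\nu$, up to a factor $2$. (The proof of \eqref{eq.munu} did not use the present lemma.) As $\cN$ is $(N/\eta_0)$-Lipschitz in $z$, we obtain $\E_\rho\chi(\Phi)\cN(z)\le3N^{-\delta/4}$ for all $|z|\le2$ and $\rho\in\{\mu,\nu\}$.

\emph{Step 2: the logarithm.} For $u\ge0$ we have $\log(1+u)\le\frac u{1+u}(1+\log(1+u))$. On $\{s_{\min}\ge N^{-10}\}$ the sum in the lemma is thus at most $C\cN(z)\log N$, and Step 1 applies. Some coordinate of $v$ has modulus at least $N^{-1/2}$, so \eqref{eq.dist} also gives $\rP_\rho(s_{\min}\le r)\le CN^3r$ for all $r>0$. The complementary event therefore contributes at most
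\[
N\,\E_\rho\big[\log(1+s_{\min}^{-2})\one(s_{\min}<N^{-10})\big]\le CN^{-6}\log N .
\]
The lemma follows. \qed

\appendix
\section{Integration by parts under a Poincar\'e inequality}

We prove Lemma \ref{lem.stein}, iterating the construction of \cite{CFP} as in \cite{Fat}. Let $P=N^a$. For $h\in L^2$, the Poincar\'e inequality shows that $\nabla u\mapsto\Cov(h,u)$ is a well-defined bounded functional on square-integrable gradients. By the Riesz theorem there is a vector field $\cS h$ with
\[
\Cov(h,u)=\E\la\cS h,\nabla u\ra,\qquad\E|\cS h|^2\le P\Var h .
\]
Applying $\cS$ repeatedly to each component, we get for every $m\ge1$
\begin{equation}\label{eq.iter}
\E hu=\sum_{r=0}^{m-1}\la\E\cS^rh,\E\nabla^ru\ra+\E\la\cS^mh,\nabla^mu\ra,\qquad\E\|\cS^mh\|_{\HS}^2\le P^m\Var h .
\end{equation}
Since $q$ has exponential tails, we may take $u=e^{t\cdot q}$ with $t$ small. It follows that the symmetrization of $r!\,\E\cS^rh$ is the $r$-th derivative at $t=0$ of
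\[
M_h(t):=\E he^{t\cdot q}/\E e^{t\cdot q}.
\]
In particular, $\|\nabla^rM_h(0)\|_{\HS}\le r!P^{r/2}(\Var h)^{1/2}$ for $r\ge1$. Put $\psi(t)=\log\E e^{t\cdot q}$, so that $\kappa_m=\nabla^m\psi(0)$.

First take $h=\la\theta,q\ra$ with $|\theta|=1$. Then $M_h=\theta\cdot\nabla\psi$, and for $2\le m\le6$
\begin{equation}\label{eq.kap}
\|\kappa_m(\theta,\cdot)\|_{\HS}\le CP^3,\qquad\|\kappa_m\|_{\HS}\le CP^3\sqrt N .
\end{equation}
Apply \eqref{eq.iter} with $m=6$, $h=\la e_b,q\ra$ and $\partial_bu$ in place of $u$, and sum over $b$. This gives \eqref{eq.stein} with $\tau=(\cS^6\la e_b,q\ra)_{b\le N}$ and $\E\|\tau\|_{\HS}^2\le P^6N$. At most three traces can be taken, so $\E\|\tau\|_*^2\le P^6N^4$.

Next take $h=|q|^2$, for which $\Var h\le CN$ and $M_h=\Delta\psi+|\nabla\psi|^2$. For $1\le r\le4$, the tensor $\nabla^rM_h(0)$ is the trace $\kappa_{r+2}(I,\cdot)$ plus a bounded number of contractions of two cumulant tensors over one slot. By \eqref{eq.kap}, each such contraction has norm at most $CP^6\sqrt N$. Hence
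\[
\|\kappa_m(I,\cdot)\|_{\HS}\le CP^6\sqrt N,\qquad3\le m\le6 .
\]
Each further trace costs at most $\sqrt N$, which gives the bounds for $\kappa_3$, $\kappa_5$ and $\kappa_6$.

Finally, $\kappa_4(I,I)=\Var|q|^2-2N=N(\sigma_j-2)$ and $\mathbb I(I,I)=N(N+2)$. So the double traces of $\kappa_4^\circ$ vanish. The tensor $\mathbb I/(N+2)$ and its single traces have norm $O(\sqrt N)$. Thus $\|\kappa_4^\circ\|_*\le CP^6\sqrt N$, which completes the proof. \qed

\end{document}
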